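\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On filling an open set with harmonic subseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Erd\H{o}s and Graham, Kova\v{c} showed that the sums of the convergent infinite subseries of
\[ \sum_{n=1}^{\infty}\Big(\frac1n,\frac1{n+1},\frac1{n+2}\Big) \]
cover an open ball in $\R^3$. We give a one-page proof. It expands the remaining error in the basis formed by the terms with $n=k^2,2k^2,3k^2$, rounds each coefficient to $\pm1$, and passes from $k$ to $k+1$. The same argument works in every dimension.
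\end{abstract}

\maketitle


\section{Introduction}

\subsection{The problem}
In unpublished work, Erd\H{o}s and Straus showed that the pairs $(\sum_k 1/a_k,\sum_k 1/(a_k+1))$ cover an open subset of the plane, where $(a_k)$ runs through the strictly increasing sequences of positive integers with summable reciprocals. Erd\H{o}s and Graham \cite[p.~65]{EG80} recorded this fact and asked for its analogue in three or more dimensions; the question is also listed as \cite[Problem \#268]{EP}. Kova\v{c} \cite{Kov24} settled the three-dimensional case, and the purpose of this note is to give a simpler proof of his result.

\begin{theorem}[Kova\v{c}]\label{thm:main}
Let $X\subseteq\R^3$ consist of all points
\[ \Big(\sum_{n\in A}\frac1n,\ \sum_{n\in A}\frac1{n+1},\ \sum_{n\in A}\frac1{n+2}\Big), \]
where $A$ is an infinite set of positive integers and $\sum_{n\in A}1/n<\infty$. Then the interior of $X$ is non-empty.
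\end{theorem}

\subsection{The approach}
We group the terms with $n=k^2,2k^2,3k^2$ into a basis of $\R^3$ and measure the error at the $k$-th step in this basis. The advantage of a moving basis is that each of its vectors changes exactly one coordinate, by exactly $1$. The only thing to check is that the transition matrices between consecutive bases tend to the identity.

Section~\ref{sec:warmup} explains the idea and may be skipped. The whole proof is in Sections~\ref{sec:lemma} and~\ref{sec:proof}, and it relies on no outside result. Section~\ref{sec:ball} is a supplement, in which we find a ball of radius $10^{-16}$ inside $X$ by hand. The ball computed in \cite{Kov24} has radius $10^{-24}$.

\subsection{The literature}
We know of two earlier proofs of Theorem~\ref{thm:main}. Kova\v{c} \cite{Kov24} combines terms of the series into moves that are nearly parallel to fixed coordinate axes. This takes six computer-verified identities among reciprocal powers of integers, followed by the analysis of a game that absorbs the accumulated errors. Kova\v{c} and Tao \cite[Section~7]{KT24} treat all dimensions $d$. They vary $d$ denominators near $N,2N,\ldots,dN$, linearize, estimate the quadratic errors, approximate by points of a lattice, and iterate over rapidly growing scales. They obtain more, namely that the denominators can grow doubly exponentially, and we do not recover that refinement.

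We borrow from both papers. Dilates of a quadratically growing sequence are used as denominators in \cite{Kov24}. The change of variables \eqref{eq:change} and the use of a Vandermonde matrix come from \cite{KT24}. What is different here is the rounding in a moving basis, which removes the need for arithmetic identities, linearization, lattices, and rates of decay for error terms.

The principle behind the rounding is classical. On the line it goes back to Kakeya \cite{Kak14}. Lemma~\ref{lm:round} is a step-dependent version of the \emph{covering property}, a standard criterion for the attractor of an iterated function system to have interior; see \cite[Section~1]{BCP16}. Signed sums of the form $\sum_k\pm M^ku$, for a fixed matrix $M$, are studied by Hare and Sidorov \cite{HS15}, and \cite{GP25} is a recent survey of sets of subsums.

\subsection{Notation}
Vectors are columns, and $\mathbf{1}$ is the vector with all coordinates equal to $1$. We write $|x|=\max_j|x_j|$ for $x\in\R^d$. The corresponding operator norm $\|B\|$ of a matrix $B$ is its largest absolute row sum. Finally,
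\[ v(n):=\Big(\frac1n,\frac1{n+1},\frac1{n+2}\Big)^{\mathsf T}. \]


\section{Warming up on the line}\label{sec:warmup}
Let $\sum_k b_k$ be a convergent series of positive numbers with $b_k\leq2b_{k+1}$. If $|r|\leq2b_k$, then one of the numbers $r\pm b_k$ has absolute value at most $b_k\leq 2b_{k+1}$. Repeating this step, we write every point of $[-2b_1,2b_1]$ as $\sum_k\pm b_k$. Replacing each sign $s$ by the digit $(1+s)/2$ then produces an interval of subsums.

In space, the interval $[-b_k,b_k]$ becomes a parallelepiped $P_k=B_k[-1,1]^3$, where $B_k$ is an invertible matrix. Its double $2P_k$ is tiled by the eight translates of $P_k$ centered at the vertices of $P_k$. Hence the same procedure works whenever $P_k\subseteq2P_{k+1}$, however flat these parallelepipeds are.


\section{A rounding lemma}\label{sec:lemma}

\begin{lemma}\label{lm:round}
Let $(B_k)_{k\geq K}$ be invertible real $d\times d$ matrices such that $\sum_k\|B_k\|<\infty$ and $\|B_{k+1}^{-1}B_k\|\leq2$ for all $k\geq K$. Then for every $u\in[-2,2]^d$ there are sign vectors $s_k\in\{-1,1\}^d$ such that
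\[ B_Ku=\sum_{k\geq K}B_ks_k. \]
\end{lemma}

\begin{proof}
Start with $u_K:=u$. Given $u_k$ with $|u_k|\leq2$, round each of its coordinates to a nearest element of $\{-1,1\}$. This gives a sign vector $s_k$ with $|u_k-s_k|\leq1$. Then
\[ u_{k+1}:=B_{k+1}^{-1}B_k(u_k-s_k) \]
again satisfies $|u_{k+1}|\leq2$. Now sum the equalities $B_ks_k=B_ku_k-B_{k+1}u_{k+1}$ over $k\geq K$ and use $B_ku_k\to0$.
\end{proof}


\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Let $B_k$ be the matrix with columns $v(k^2),v(2k^2),v(3k^2)$, so that $\|B_k\|\leq3/k^2$. By partial fractions,
\begin{equation}\label{eq:change}
Mv(n)=\begin{pmatrix}1/n\\ 1/(n(n+1))\\ 1/(n(n+1)(n+2))\end{pmatrix}
\quad\text{for}\quad
M:=\begin{pmatrix}1&0&0\\ 1&-1&0\\ 1/2&-1&1/2\end{pmatrix}.
\end{equation}
The $i$-th coordinate of $Mv(n)$ is asymptotic to $n^{-i}$. Thus, with $D_k:=\diag(k^2,k^4,k^6)$, we have
\[ V_k:=D_kMB_k\longrightarrow V:=\begin{pmatrix}1&1/2&1/3\\ 1&1/4&1/9\\ 1&1/8&1/27\end{pmatrix}\quad\text{as }k\to\infty. \]
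The Vandermonde matrix $V$ is invertible. Hence so are $V_k$ and $B_k$ for large $k$, and since $D_{k+1}D_k^{-1}\to I$,
\[ B_{k+1}^{-1}B_k=V_{k+1}^{-1}\,(D_{k+1}D_k^{-1})\,V_k\longrightarrow V^{-1}V=I. \]
Therefore Lemma~\ref{lm:round} applies for some $K$.

Take any $u\in[-2,2]^3$, let $s_k=(s_{k,1},s_{k,2},s_{k,3})^{\mathsf T}$ be the sign vectors from the lemma, and put
\[ A:=\{jk^2 : k\geq K,\ 1\leq j\leq3,\ s_{k,j}=1\}\cup\{5k^2:k\geq K\}. \]
The second part makes $A$ infinite, and clearly $\sum_{n\in A}1/n<\infty$. No integer is listed twice, because $1,2,3,5$ are square-free. Consequently,
\[ \sum_{n\in A}v(n)=\sum_{k\geq K}\Big(B_k\frac{\mathbf{1}+s_k}{2}+v(5k^2)\Big)=p+\frac12B_Ku, \]
where
\begin{equation}\label{eq:center}
p:=\sum_{k\geq K}\Big(\frac12B_k\mathbf{1}+v(5k^2)\Big)
\end{equation}
does not depend on $u$. So $X$ contains the non-degenerate parallelepiped $p+B_K[-1,1]^3$. \qed

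\begin{remark}
The same proof handles $v(n)=(1/n,\ldots,1/(n+d-1))^{\mathsf T}$ for every $d$, a case first established in \cite{KT24}. Use distinct square-free numbers $m_1,\ldots,m_d,m_{d+1}$ in place of $1,2,3,5$, and let $D_k=\diag(k^2,\ldots,k^{2d})$. The rows of $M$ are read off from
\[ \frac1{n(n+1)\cdots(n+i-1)}=\sum_{l=0}^{i-1}\frac{(-1)^l}{l!\,(i-1-l)!}\cdot\frac1{n+l},\qquad 1\leq i\leq d. \]
The limit $V=(m_j^{-i})_{i,j=1}^{d}$ is again an invertible Vandermonde matrix, and nothing else changes.
\end{remark}


\section{An explicit ball}\label{sec:ball}
We check that $K=200$ is admissible in Section~\ref{sec:proof} and that $\|B_{200}^{-1}\|<10^{16}$. It follows that $X$ contains the ball of radius $10^{-16}$ around the point \eqref{eq:center} with $K=200$.

Put $Q(x):=x(x+1)(x+2)$, and let
\[ \ell_1(x)=\tfrac12(x-2)(x-3),\quad \ell_2(x)=-(x-1)(x-3),\quad \ell_3(x)=\tfrac12(x-1)(x-2) \]
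be the Lagrange polynomials for the nodes $1,2,3$. The coordinates of $Q(x)v(x)$ extend to quadratic polynomials, so interpolation at $t,2t,3t$ gives
\begin{equation}\label{eq:lagrange}
\big((x+1)(x+2),\ x(x+2),\ x(x+1)\big)^{\mathsf T}=\sum_{i=1}^3Q(it)\,\ell_i(x/t)\,v(it)
\end{equation}
for all $t>0$ and $x\in\R$.

First take $t=k^2$ and $x=0,-1,-2$. The left-hand sides of \eqref{eq:lagrange} are then $2$, $-1$, $2$ times the standard basis vectors. Hence every $B_k$ is invertible, and the $i$-th row of $B_k^{-1}$ is
\[ Q(it)\,\big(\tfrac12\ell_i(0),\ -\ell_i(-1/t),\ \tfrac12\ell_i(-2/t)\big). \]
For these $x$, both $Q(it)/(it)^3$ and $|\ell_i(x/t)/\ell_i(0)|$ are at most $(1+2/t)^2$. Also $i^3|\ell_i(0)|\leq27$. Thus $\|B_k^{-1}\|\leq54(1+2/t)^4t^3$, which is less than $10^{16}$ for $k=200$.

Next let $k\geq200$, $t=(k+1)^2$, and $\rho:=k^2/t\in(0.99,1)$. Taking $x=jk^2$ in \eqref{eq:lagrange} shows that the $(i,j)$ entry of $B_{k+1}^{-1}B_k$ equals
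\[ \frac{Q(it)}{Q(j\rho t)}\,\ell_i(j\rho). \]
Since $|\ell_i'|\leq2.1$ on $[0.99,3]$, we have $|\ell_i(j\rho)-\ell_i(j)|\leq0.021j$. Since $Q$ is increasing on $(0,\infty)$ and $Q(\lambda x)\leq\lambda^3Q(x)$ for $\lambda\geq1$ and $x>0$, the fraction above is at most $(3/(j\rho))^3$, and at most $\rho^{-3}$ when $i=j$. Summing along a row, we obtain
\[ \|B_{k+1}^{-1}B_k\|\leq\rho^{-3}\Big(1+0.021\sum_{j=1}^3\frac{27}{j^2}\Big)<\frac{1.78}{0.97}<2, \]
as required.


\end{document}
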